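\documentclass[twocolumn,epjc3]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf r}
\newcommand{\bF}{\mathbf F}

\begin{document}

\title{Equation of state and photon-mediated interaction strength of a laser-cooled gas without a polytropic ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The equation of state of a gas in a magneto-optical trap is currently obtained by fitting a spherical, polytropic Lane--Emden profile. We determine what steady density profiles reveal when the pressure is an arbitrary increasing function of density, the cloud has any shape, and steady currents are allowed. A single spherical profile is exactly degenerate: every interaction parameter $\Omega<1$ reproduces it with a suitable pressure law. Two clouds with different peak densities fix both $\Omega$ and the whole pressure law, in units of the trap strength, by explicit formulas that require only the divergence of the force. When the trapping and shadow forces are known, one cloud suffices if and only if it is not spherical, and the reconstruction is then Lipschitz stable. Any shadow force or trap anisotropy guarantees this case, at any interaction strength. For nearly spheroidal clouds, two moments of the density also separate rescattering from shadowing. All results are derived analytically.
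\end{abstract}

\section{Introduction}

Atoms in a magneto-optical trap (MOT) repel one another by rescattering photons~\cite{Walker}. They also attract one another by attenuating the trapping beams, which gives the shadow force~\cite{Dalibard}. Ter\c cas and Mendon\c ca described the resulting cloud by a generalized Lane--Emden equation with a polytropic pressure $P=C_\gamma n^\gamma$ and an interaction parameter $\Omega$~\cite{Tercas}. Rodrigues \textit{et al.} fitted its spherical solutions to large $^{85}$Rb clouds~\cite{Rodrigues}. Ghosh \textit{et al.} recently carried the method over to a small $^{133}$Cs cloud, finding $(\Omega,\gamma)=(0.10,1.31)$ at a detuning of 14~MHz~\cite{Ghosh}. These fits assume a power law for the pressure, spherical symmetry and hydrostatic balance. Barr\'e \textit{et al.} have stressed that the shadow force has no potential and that profile fits depend strongly on the model~\cite{Barre}. Romain \textit{et al.} used the ellipticity of a cloud to estimate the reabsorption cross section from a balance of the optical forces~\cite{Romain}, without reconstructing a pressure law.

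For short-range interactions, the equation of state can be read from an image with no ansatz, because the potential acting on the atoms is known~\cite{HoZhou,Ku}. In a MOT, part of that potential is produced by the cloud with an unknown strength. Recent work on inverse problems treats complementary cases. Loman \textit{et al.} identify an interaction kernel and an external potential from two steady profiles when the diffusion law is prescribed~\cite{Loman}. Belomestny and Morozova infer a local, density-dependent coefficient from a zero-flux state~\cite{Belomestny}. The idea that the shape of level surfaces can fix an unknown profile, except in degenerate geometries, goes back to work on tokamak equilibria~\cite{Christiansen,Bishop}.

Here we treat the pressure law and the long-range coupling as simultaneous unknowns, and we drop all three assumptions of the Lane--Emden fit. We find when the two unknowns can be separated and give formulas for both. To our knowledge, these identification results are new. The main tools are established ones: integration over level sets~\cite{Talenti}, the chord-midpoint argument behind the symmetry of self-attracting fluids~\cite{Lichtenstein,CHVY}, and virial moments~\cite{Chandra}.

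Section~2 specifies the model. Section~3 extends the Lane--Emden relation to arbitrary shapes, exhibits the degeneracy of one spherical profile and removes it with a second cloud. Section~4 treats a single cloud. Section~5 discusses the scope of the results, and the longer derivations are collected in the Supplemental Materials.

\section{Model details}

We consider overdamped atoms with a constant scalar mobility. Their current is proportional to $n\bF-\nabla P(n)$, where $n$ is the density and $\bF$ the force per atom. A steady state obeys
\begin{equation}
\nabla^2P(n)=\nabla\cdot(n\bF)
\label{steady}
\end{equation}
in the sense of distributions. This includes the hydrostatic states $\nabla P=n\bF$ of Refs.~\cite{Tercas,Rodrigues,Ghosh}. It also includes states with circulating currents, such as steady solutions of the Smoluchowski model of Ref.~\cite{Barre}.

A \textit{pressure law} is any continuous function with $P(0)=0$ and a continuous derivative $P'>0$ at positive density. A \textit{cloud} is a continuous density $n\ge0$ that tends to zero at infinity and is twice continuously differentiable on $U=\{n>0\}$. Its peak value is $n_0>0$. The force is continuous and satisfies
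\begin{equation}
\nabla\cdot\bF=Qn-K ,
\label{div}
\end{equation}
where $K>0$ is the sum of the trap spring constants and $Q$ is the effective charge parameter. The interaction parameter is $\Omega=Qn_0/K$, as in Refs.~\cite{Rodrigues,Ghosh}, where $K=3m\omega_0^2$.

The standard example is the six-beam model~\cite{Walker,Dalibard,Barre}. With $\br=(x_1,x_2,x_3)=(x,y,z)$, it reads
\begin{align}
\bF&=\bF_0-Q_R\nabla\phi,\qquad F_{0,i}=-\kappa_ix_i-A_iS_i,
\label{force}\\
\phi(\br)&=\int\frac{n(\br')\,d^3r'}{4\pi|\br-\br'|},\nonumber\\
S_i(\br)&=\frac12\int {\rm sgn}(x_i-t)\;n\big|_{x_i=t}\,dt .\nonumber
\end{align}
Here $\kappa_i>0$ are the spring constants, $A_i\ge0$ are the shadow coefficients and $Q_R$ is the rescattering strength. Since $\nabla^2\phi=-n$ and $\partial_iS_i=n$, Eq.~\eqref{div} holds with
\[
K=\sum_i\kappa_i,\qquad Q=Q_R-\sum_iA_i .
\]
For beams of equal intensity $I$, one has $A_i=2\sigma_L^2I/c$ and $Q_R=6\sigma_L\sigma_RI/c$, where $\sigma_L$ and $\sigma_R$ are the absorption and reabsorption cross sections. The Lane--Emden model is the special case $A_i=0$, $\kappa_1=\kappa_2=\kappa_3$, with a polytropic $P$.

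The data are the three-dimensional densities. For an axially symmetric cloud, Abel inversion of one side view provides them. Other clouds require tomography. Multiplying $P$ and $\bF$ by a common constant leaves Eq.~\eqref{steady} unchanged, so every result is necessarily expressed in units of the trap strength.

\section{Effective equation of state from two clouds}

In this section we use only Eqs.~\eqref{steady} and \eqref{div}. The trap anisotropy, the shadow force and any additional divergence-free force may all be unknown.

\subsection{Lane--Emden relation for a cloud of any shape}

For $0<s<n_0$, let $\langle\cdot\rangle_s$ denote the volume average over the region $\{n>s\}$. We define two quantities that can be computed from the data,
\begin{equation}
\bar n(s)=\langle n\rangle_s,\qquad D(s)=\langle-\nabla^2n\rangle_s .
\end{equation}

\medskip\noindent\textbf{Result 1.} \textit{Every steady cloud satisfies}
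\begin{equation}
\frac{P'(s)}{s}\,D(s)=K-Q\,\bar n(s),\qquad 0<s<n_0 .
\label{LE}
\end{equation}
\textit{Moreover, $\Omega<1$, $D(s)>0$, and $\nabla n\ne0$ almost everywhere in $U$.}
\medskip

The derivation is given in \ref{app:level}. Physically, no net current crosses an isodensity surface, and the flux of $\bF$ through that surface depends only on $\nabla\cdot\bF$. For a spherical polytrope, Eq.~\eqref{LE} is the generalized Lane--Emden equation integrated once.

\subsection{Degeneracy of one spherical profile}

\noindent\textbf{Result 2.} \textit{Let $n$ be a centred, radially decreasing steady cloud in an isotropic trap without shadow force, with parameters $(Q,P)$. For every $\tilde\Omega=\tilde Qn_0/K<1$, the same density is steady in the same trap with charge parameter $\tilde Q$ and the pressure law defined by}
\begin{equation}
\tilde P'(s)=P'(s)\,\frac{K-\tilde Q\,\bar n(s)}{K-Q\,\bar n(s)} .
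\label{degen}
\end{equation}

Indeed, a radial steady current vanishes, so Eq.~\eqref{steady} becomes
\[
P'(n)\frac{dn}{dr}=-\frac{nr}{3}\,\bigl[K-Q\,\bar n(n(r))\bigr].
\]
This equation is invariant under the replacement \eqref{degen}. The ratio in Eq.~\eqref{degen} is continuous and lies between two positive constants, so $\tilde P$ is a pressure law.

The degeneracy can be made quantitative. Near the centre $n$ is parabolic, which gives $d\bar n/ds=3/5$ at $s=n_0$. For a polytrope $P$, the logarithmic derivative of Eq.~\eqref{degen} then shows that the central exponent $\tilde\gamma=1+n_0\tilde P''/\tilde P'$ obeys
\begin{equation}
\tilde\gamma+\frac35\frac{\tilde\Omega}{1-\tilde\Omega}
=\gamma+\frac35\frac{\Omega}{1-\Omega}.
\end{equation}
For the profile with $(\Omega,\gamma)=(0.10,1.31)$ of Ref.~\cite{Ghosh}, the right side is $1.377$. Exactly the same profile is therefore produced in each of these cases:
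\begin{itemize}
\item no interaction, $\tilde\Omega=0$, with $\tilde\gamma\simeq1.38$;
\item $\tilde\Omega\simeq0.39$, with the ideal-gas central exponent $\tilde\gamma=1$.
\end{itemize}
In the first case, $\tilde P'$ differs from $P'$ by no more than a factor $1/0.9$ at any density. The fitted $\Omega$ thus rests on the assumed power law, however accurate the image is.

\subsection{Removing the degeneracy}

Consider two clouds with the same $P$, $Q$ and $K$, for example two atom numbers at fixed detuning and intensity. Their shapes and the divergence-free parts of their forces may differ.

\medskip\noindent\textbf{Result 3.} \textit{Suppose that the peak densities satisfy $n_{0,1}<n_{0,2}$. Then $\bar n_2(s)>\bar n_1(s)$ on an interval of levels $s$ just below $n_{0,1}$. At every level with $\bar n_1\ne\bar n_2$,}
\begin{equation}
\frac QK=\frac{D_1-D_2}{D_1\bar n_2-D_2\bar n_1},
\label{twoQ}
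\end{equation}
\textit{and the denominator is nonzero. The pressure law follows for all $0\le n\le n_{0,2}$ from}
\begin{equation}
\frac{P(n)}K=\int_0^n\frac{s\,[1-(Q/K)\,\bar n_2(s)]}{D_2(s)}\,ds .
\label{twoP}
\end{equation}
\textit{Two such clouds therefore determine $Q/K$ and $P/K$ uniquely. By Result 2, one cloud does not in general.}
\medskip

To prove this, note that $\bar n_1(s)\le n_{0,1}$. As $s$ increases to $n_{0,1}$, the value $\bar n_2(s)$ tends to the mean of $n_2$ over $\{n_2\ge n_{0,1}\}$. This mean exceeds $n_{0,1}$, because $n_2>n_{0,1}$ on an open set. That gives the interval. Equation~\eqref{LE}, applied to both clouds at the same $s$, yields
\begin{align*}
D_1-D_2&=(s/P')\,Q\,(\bar n_2-\bar n_1),\\
D_1\bar n_2-D_2\bar n_1&=(s/P')\,K\,(\bar n_2-\bar n_1).
\end{align*}
The ratio of these is Eq.~\eqref{twoQ}. Integrating Eq.~\eqref{LE} gives Eq.~\eqref{twoP}.

The method also tests its own hypothesis. At fixed $s$, the points $(\bar n,D)$ from all atom numbers must lie on a straight line. For $Q\neq0$, the lines for different $s$ must all cross $D=0$ at $\bar n=K/Q$. A violation rules out every pressure law common to these clouds within Eqs.~\eqref{steady} and \eqref{div}. A common error in the fluorescence calibration changes neither this test nor the value of $\Omega$.

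\section{Shape analysis of a single cloud}

The pressure law of a MOT may itself depend on the atom number, so a method that uses only one cloud is also needed. We now adopt the force \eqref{force}. We assume that $n\le C(1+r)^{-8}$ and that the pressure laws considered are Lipschitz on bounded intervals. This covers all polytropic Lane--Emden clouds with $\gamma\ge1$.

\subsection{Known trapping and shadow forces}

Let $\kappa_i$ and $A_i$ be known, and let $Q_R$ and $P$ be unknown. For a vector field $\mathbf Y$, define
\begin{equation}
T[\mathbf Y](\br)=\int\frac{(\br-\br')\cdot\mathbf Y(\br')}{4\pi|\br-\br'|^3}\,d^3r' ,
\end{equation}
so that $\nabla^2T[\mathbf Y]=\nabla\cdot\mathbf Y$. The two fields
\[
u=T[n\bF_0],\qquad p=T[n\nabla\phi]
\]
are computed from the data. Equation~\eqref{steady} is equivalent to
\begin{equation}
P(n)=u-Q_R\,p .
\label{split}
\end{equation}

Let $\Pi$ be the orthogonal projection in $L^2(\mathbb R^3)$ onto the complement of the closed subspace of measurable functions of $n$. In other words, $\Pi$ subtracts from a field its average over each isodensity surface. It removes $P(n)$ whatever the pressure law is. Below, $\|\cdot\|$ is the $L^2$ norm.

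\medskip\noindent\textbf{Result 4.} \textit{Let $n$ be a steady cloud of the six-beam model, at any interaction strength.}

\smallskip\noindent(a) \textit{The field $\Pi p$ vanishes if and only if $n$ is spherically symmetric and decreasing about some point. This can happen only if $A_1=A_2=A_3=0$ and $\kappa_1=\kappa_2=\kappa_3$. The cloud is then centred, and Result 2 applies.}

\smallskip\noindent(b) \textit{In every other case $n$ determines $Q_R$, and $P$ on $[0,n_0]$, uniquely. They are given by}
\begin{equation}
Q_R=\frac{\int(\Pi u)(\Pi p)\,d^3r}{\|\Pi p\|^2}
\label{oneQ}
\end{equation}
\textit{and by Eq.~\eqref{split}.}

\smallskip\noindent(c) \textit{In case \textup{(b)}, let $\tilde n$ be any other steady cloud, with parameters $\tilde Q_R,\tilde P$ and fields $\tilde u,\tilde p$. Let $L$ be the Lipschitz constant of $\tilde P$ on the range of both densities, and set}
\[
\varepsilon=L\|n-\tilde n\|+\|u-\tilde u\|+|\tilde Q_R|\,\|p-\tilde p\| .
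\]
\textit{Then}
\begin{align}
|Q_R-\tilde Q_R|&\le\frac{\varepsilon}{\|\Pi p\|},\label{stabQ}\\
\|P(n)-\tilde P(n)\|&\le\Bigl(1+\frac{\|p\|}{\|\Pi p\|}\Bigr)\varepsilon .\label{stabP}
\end{align}
\textit{If both clouds have the same $\kappa_i$ and $A_i$, then}
\[
\varepsilon\le C'\|(1+r)^3(n-\tilde n)\| ,
\]
\textit{where $C'$ depends only on $L$, $|\tilde Q_R|$, $\kappa_i$, $A_i$ and the decay constants of the two clouds.}
\medskip

Part (a) is proved in \ref{app:sym} and \ref{app:six}, and parts (b) and (c) in \ref{app:stab}. The estimates involve no derivatives of the measured density. The relation $\Pi u=Q_R\Pi p$ must hold throughout space with one constant, so a nonspherical cloud also tests whether a local equation of state exists.

Within the six-beam model, identification thus fails only in the isotropic, shadow-free case on which the Lane--Emden fits are based. Without shadow force, any one side view of a cloud that is axially symmetric in an anisotropic trap determines both $Q$ and the full pressure law.

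\subsection{Unknown shadow force}

Suppose now that the $\kappa_i$ are known but the common coefficient $A_i=A$ is not. Take the harmonic polynomials
\[
H_2=x^2-z^2,\qquad H_4={\rm Re}\,(x+iy)^4 .
\]
For $\ell=2,4$, define the moments
\begin{gather*}
w_\ell=\int n\nabla\phi\cdot\nabla H_\ell,\qquad
s_\ell=\int n\,\mathbf S\cdot\nabla H_\ell,\\
t_\ell=\int n\sum_i\kappa_ix_i\,\partial_iH_\ell .
\end{gather*}

\noindent\textbf{Result 5.} \textit{For any pressure law, a steady cloud obeys}
\begin{equation}
Q_R\,w_\ell+A\,s_\ell=-t_\ell,\qquad\ell=2,4 .
\label{moments}
\end{equation}
\textit{The determinant $w_2s_4-w_4s_2$ is nonzero for every cloud that is a decreasing function of $x^2+y^2+z^2/\eta^2$ with $\eta\ne1$. It is also nonzero for all clouds sufficiently close to such a cloud in the norm $\sup(1+r)^8|n|$. Whenever it is nonzero, one cloud determines $Q_R$, $A$ and $P$.}
\medskip

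The derivation is in \ref{app:mom}. The spheroidal shape is that of a cloud without collective forces in a quadrupole trap with $\kappa_1=\kappa_2\ne\kappa_3$, so this result is suited to weakly interacting clouds. The determinant can be checked directly on the data. For $A>0$, Eq.~\eqref{moments} gives the cross-section ratio $\sigma_R/\sigma_L=Q_R/3A$ with no knowledge of the temperature or the pressure law.

\section{Discussions and conclusions}

The two-parameter Lane--Emden fit can be replaced by a unique reconstruction of the interaction strength and the entire pressure law. Two clouds suffice if only the divergence of the force is known. One cloud suffices if the trapping and shadow forces are known, unless it is spherical. Neither statement requires weak interactions or the absence of currents.

Weak interactions still demand precise data. With $q=Q/K$, Eq.~\eqref{LE} gives
\[
\frac{dq}{d\ln(D_1/D_2)}=\frac{(1-q\bar n_1)(1-q\bar n_2)}{\bar n_2-\bar n_1}.
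\]
If $\bar n_2-\bar n_1=n_{0,2}/5$ and $q\geq0$, an error of 1\% in $D_1/D_2$ shifts $\Omega$ by up to about $0.05$. Resolving $\Omega\simeq0.1$ therefore calls for sub-percent accuracy in this ratio. Result 2 shows that one spherical profile cannot provide this information at any accuracy.

Our results assume a steady cloud with a local pressure law and a force obeying Eq.~\eqref{div}. We have not proved that steady states exist when the shadow force is present, and the nonvanishing of the determinant in Result 5 is established only near spheroidal clouds. We have analysed no experimental images, and we make no statement about the fluctuation spectra of Ref.~\cite{Ghosh}. A natural first application would be to repeat the cesium measurement at several atom numbers for each detuning and to apply the straight-line test of Sec.~3.3.

\begin{thebibliography}{99}
\bibitem{Walker} T. Walker, D. Sesko, C. Wieman, Phys. Rev. Lett. \textbf{64}, 408 (1990).
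\bibitem{Dalibard} J. Dalibard, Opt. Commun. \textbf{68}, 203 (1988).
\bibitem{Tercas} H. Ter\c cas, J.T. Mendon\c ca, Phys. Rev. A \textbf{88}, 023412 (2013).
\bibitem{Rodrigues} J.D. Rodrigues \textit{et al.}, Phys. Rev. A \textbf{93}, 023404 (2016).
\bibitem{Ghosh} A. Ghosh \textit{et al.}, Photon-mediated thermodynamics and density fluctuations in an ensemble of laser-cooled Cesium atoms, arXiv:2608.20527.
\bibitem{Barre} J. Barr\'e, R. Kaiser, G. Labeyrie, B. Marcos, D. M\'etivier, Towards a measurement of the Debye length in very large magneto-optical traps, arXiv:1808.02098.
\bibitem{Romain} R. Romain \textit{et al.}, Measuring the re-absorption cross section of a magneto-optical trap, arXiv:1402.6462.
\bibitem{HoZhou} T.-L. Ho, Q. Zhou, Nat. Phys. \textbf{6}, 131 (2010).
\bibitem{Ku} M.J.H. Ku, A.T. Sommer, L.W. Cheuk, M.W. Zwierlein, Science \textbf{335}, 563 (2012).
\bibitem{Loman} T.E. Loman, Y. Salmaniw, A. Leon Villares, J.A. Carrillo, R.E. Baker, arXiv:2602.13174.
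\bibitem{Belomestny} D. Belomestny, E. Morozova, arXiv:2609.01166.
\bibitem{Christiansen} J.P. Christiansen, J.B. Taylor, Nucl. Fusion \textbf{22}, 111 (1982).
\bibitem{Bishop} C.M. Bishop, J.B. Taylor, Degenerate toroidal magnetohydrodynamic equilibria and minimum B, Phys. Fluids \textbf{29} (1986).
\bibitem{Talenti} G. Talenti, Ann. Scuola Norm. Sup. Pisa \textbf{3}, 697 (1976).
\bibitem{Lichtenstein} L. Lichtenstein, \textit{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten} (Springer, 1933).
\bibitem{CHVY} J.A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, Invent. Math. \textbf{218}, 889 (2019).
\bibitem{Chandra} S. Chandrasekhar, \textit{Ellipsoidal Figures of Equilibrium} (Yale University Press, 1969).
\bibitem{GT} D. Gilbarg, N.S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{LL} E.H. Lieb, M. Loss, \textit{Analysis}, 2nd edn. (AMS, 2001).
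\end{thebibliography}

\appendix
\section{Supplemental Materials}

We use four standard facts~\cite{GT,LL}.
\begin{enumerate}
\item[(i)] A function with a locally bounded Laplacian lies in $W^{2,q}_{\rm loc}$ for every finite $q$, and is therefore $C^1$.
\item[(ii)] The gradient of a Sobolev function vanishes almost everywhere (a.e.) on any set where the function is constant.
\item[(iii)] Let $v\ge0$ be a $W^{2,3}_{\rm loc}$ solution of $\nabla^2v+\mathbf b\cdot\nabla v-cv=0$ on a connected open set, with locally bounded coefficients and $c\ge0$. If $v$ vanishes at one point, it vanishes identically.
\item[(iv)] Convolution with $r^{-2}$ is bounded from $L^a(\mathbb R^3)$ to $L^b(\mathbb R^3)$ when $1<a<3$ and $1/b=1/a-1/3$.
\end{enumerate}

\subsection{Level-set formalism}\label{app:level}

Let $g$ be continuous with compact support in $(0,n_0)$. Put
\[
\Gamma(n)=\int_0^ng(s)\,ds,\qquad\Lambda(n)=\int_0^ns\,g(s)\,ds .
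\]
As functions of position, both are $C^1$ with compact support in $U$. Testing Eq.~\eqref{steady} with $\Gamma(n)$ and using Eq.~\eqref{div} gives
\begin{align*}
\int g(n)P'(n)|\nabla n|^2&=\int\bF\cdot\nabla\Lambda(n)\\
&=\int\Lambda(n)\,(K-Qn).
\end{align*}
Let $V(s)$ be the volume of $\{n>s\}$. By Fubini's theorem, the last integral is $\int s\,g\,V\,(K-Q\bar n)\,ds$. For any $f$ of the same class as $g$, integration by parts gives
\begin{align}
\int f(n)|\nabla n|^2&=-\int\Bigl(\int_0^nf\,ds\Bigr)\nabla^2n\nonumber\\
&=\int f\,V D\,ds .
\label{coarea}
\end{align}
We take $f=gP'$. Since $g$ is arbitrary, Eq.~\eqref{LE} holds for almost every $s$. The functions $V$, $V\bar n$ and $VD$ are right-continuous, so it holds for every $s$.

Equation~\eqref{coarea} also shows that $D\ge0$. Letting $s\to n_0$ in Eq.~\eqref{LE} gives $Qn_0\le K$. To exclude equality, write Eq.~\eqref{steady} in $U$ as
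\begin{equation}
\nabla^2P(n)=\bF\cdot\nabla n+n(Qn-K).
\label{pointwise}
\end{equation}
By (i), $P(n)\in W^{2,q}_{\rm loc}(U)$. If $Qn_0=K$, then $v=P(n_0)-P(n)\ge0$ satisfies
\[
\nabla^2v-\frac{\bF}{P'(n)}\cdot\nabla v=Qn(n_0-n).
\]
The right side has the form $cv$ with $c\ge0$ locally bounded, because $P'>0$. By (iii), $n=n_0$ on a whole component of $U$. This is impossible, since $n$ vanishes on the boundary of $U$ and at infinity. Hence $\Omega<1$, and Eq.~\eqref{LE} gives $D>0$.

Finally, on the set $Z=\{\br\in U:\nabla n=0\}$ we have $\nabla P(n)=0$. By (ii), $\nabla^2P(n)=0$ a.e.\ on $Z$. Equation~\eqref{pointwise} then requires $Qn=K$ a.e.\ on $Z$. Since $Qn<K$ everywhere, $Z$ has zero volume. This proves Result 1.

\subsection{Symmetry of a cloud with $\Pi p=0$}\label{app:sym}

The potential $\phi$ is $C^1$, it is $C^2$ in $U$, and $\nabla\phi\in L^2\cap L^\infty$. By (iv), $p\in L^2$, and by (i), $p$ is $C^1$ in $U$. In Fourier space, $\nabla T$ is the orthogonal projection onto gradients. Hence
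\[
\mathbf j=n\nabla\phi-\nabla p
\]
is orthogonal to every square-integrable gradient.

Suppose that $\Pi p=0$, that is, $p=R(n)$ a.e.\ for some Borel function $R$. No monotonicity or smoothness of $R$ is assumed.

\paragraph{Step 1: $\nabla p$ is parallel to $\nabla n$.}
Near a point where $\nabla n\ne0$, we use $n$ as a coordinate. By continuity, $p$ is then a $C^1$ function of $n$ alone, and this function equals $R$ a.e. Any two such local functions agree where both are defined. There is therefore a single Borel function $g$ with $\nabla p=n\,g(n)\nabla n$ at all these points. By Result 1, this holds a.e.\ in $U$. By (ii), $\nabla p=0$ a.e.\ outside $U$.

\paragraph{Step 2: $\mathbf j$ vanishes.}
Let $g_k(s)=g(s)$ if $s>1/k$ and $|g(s)|<k$, and let $g_k(s)=0$ otherwise. Let $E_k$ be the part of $U$ where $s=n(\br)$ meets these two conditions. The function $\int_0^ng_k\,ds$ is Lipschitz and compactly supported. Its gradient is $\nabla p/n$ a.e.\ in $E_k$ and zero a.e.\ elsewhere. Orthogonality to $\mathbf j$ gives
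\[
\int_{E_k}\frac{|\nabla p|^2}{n}=\int_{E_k}\nabla\phi\cdot\nabla p .
\]
Let $k\to\infty$, using monotone convergence on the left and dominated convergence on the right. Together with $\int\mathbf j\cdot\nabla\phi=0$, this yields
\[
\int_U\frac{|\nabla p|^2}n=\int\nabla\phi\cdot\nabla p=\int n|\nabla\phi|^2 .
\]
Expanding the square shows that $\int_U|\mathbf j|^2/n=0$. Thus $\nabla\phi=g(n)\nabla n$ a.e.\ in $U$.

\paragraph{Step 3: an identity on chords.}
Fix a direction and write $\br=(t,\mathbf y)$, with $t$ the coordinate along it. For $s>0$, the set $\{t:n(t,\mathbf y)>s\}$ is a disjoint union of bounded intervals, which we call chords. The density equals $s$ at both ends of each chord $I$, so $\int_Ig_k(n)\,\partial_tn\,dt=0$. For almost every $\mathbf y$, the integrand tends a.e.\ to $\partial_t\phi$ and is bounded by $|\partial_t\phi|$. Hence
\begin{equation}
\int_I\partial_t\phi\,dt=0
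\label{chord}
\end{equation}
for every chord on almost every line.

\paragraph{Step 4: all midpoints coincide.}
This step adapts the argument of Refs.~\cite{Lichtenstein,CHVY}. Let $d\mu$ denote integration over $s$ and $\mathbf y$ together with summation over chords. The density is the superposition of its chords with respect to $\mu$. Let $c_I$ be the midpoint of $I$. With $\mathcal G(\br)=1/(4\pi r)$, set
\[
\tau(I,I')=\int_I\!\int_{I'}\partial_t\mathcal G(t-t',\mathbf y-\mathbf y')\,dt'dt .
\]
This quantity is antisymmetric in $I$ and $I'$. We multiply Eq.~\eqref{chord} by $\tanh c_I$, integrate with respect to $\mu$, and exchange $I$ and $I'$ to obtain
\begin{equation}
\iint(\tanh c_I-\tanh c_{I'})\,\tau(I,I')\,d\mu\,d\mu'=0 .
\label{pairs}
\end{equation}
The integrals converge absolutely, because
\[
\iint n(\br)\,n(\br')\,|\nabla\mathcal G(\br-\br')|\,d^3r\,d^3r'<\infty .
\]

Let $\chi$ be the convolution of the indicator functions of $I$ and $I'$, each shifted to the origin. It is even, nonincreasing on $(0,\infty)$ and not constant. For $\mathbf y\ne\mathbf y'$ and $d=c_I-c_{I'}$,
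\[
\tau=\int_0^\infty\chi'(v)\,[\mathcal G(d-v)-\mathcal G(d+v)]\,dv ,
\]
where the transverse argument $\mathbf y-\mathbf y'$ is omitted. The bracket has the sign of $d$, so $\tau$ has strictly the opposite sign. The integrand of Eq.~\eqref{pairs} is therefore negative unless $c_I=c_{I'}$. It follows that almost all chords have the same midpoint.

Disjoint intervals cannot share a midpoint, so almost every pair $(s,\mathbf y)$ has at most one chord. By continuity, $n$ is symmetric about a plane normal to the chosen direction, and nonincreasing away from it. This plane contains the centre of mass. The direction was arbitrary, so $n$ is spherically symmetric and nonincreasing. It is strictly decreasing in $U$, since $\nabla n\ne0$ a.e.

\paragraph{Converse.}
For such a cloud, $n\nabla\phi$ is a radial field and hence a gradient, so $\nabla p=n\nabla\phi$. Then $p$ is radial in $U$ and constant outside $U$. It is therefore a function of $n$, and $\Pi p=0$.

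\subsection{Spherical clouds in the six-beam model}\label{app:six}

Let a steady cloud be spherically symmetric and decreasing about a point $\mathbf a$. Choose a radius $r>0$ in $U$ with $dn/dr\ne0$. By Eq.~\eqref{pointwise}, the radial component of $\bF$ is constant on the sphere of that radius about $\mathbf a$. The same is true of $\bF_0$, because $\nabla\phi$ is radial. At the point $\mathbf a+r\mathbf e$, with $|\mathbf e|=1$,
\begin{gather*}
-\mathbf e\cdot\bF_0=\sum_i\kappa_ia_ie_i+r\sum_ie_i^2\bigl[\kappa_i+A_iM(e_i^2)\bigr],\\
M(\lambda)=\int_0^1n\Bigl(r\sqrt{1-\lambda(1-v^2)}\Bigr)\,dv .
\end{gather*}
The part odd in $\mathbf e$ must vanish, so $\mathbf a=0$.

Now compare the mean of the values on the three coordinate axes with the value at $\mathbf e=(1,1,1)/\sqrt3$. The terms in $\kappa_i$ cancel, leaving
\[
[M(1)-M(1/3)]\sum_iA_i=0 .
\]
Since $n$ is strictly decreasing, $M(1)>M(1/3)$, and so every $A_i$ is zero. The remaining sum $\sum_i\kappa_ie_i^2$ is constant only if all $\kappa_i$ are equal. This completes the proof of Result 4(a).

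\subsection{Reconstruction and stability}\label{app:stab}

By (iv), $T$ maps $L^{6/5}$ to $L^2$. The difference of the two sides of Eq.~\eqref{split} is therefore square integrable, and by Eq.~\eqref{steady} it is harmonic. Hence it is zero. Applying $\Pi$ to Eq.~\eqref{split} gives Eq.~\eqref{oneQ}. The density takes every value in $(0,n_0]$, so Eq.~\eqref{split} then fixes $P$ on that interval. This proves Result 4(b).

Subtracting Eq.~\eqref{split} for the two clouds gives
\begin{multline*}
P(n)-\tilde P(n)+(Q_R-\tilde Q_R)\,p\\
=\tilde P(\tilde n)-\tilde P(n)+u-\tilde u+\tilde Q_R(\tilde p-p).
\end{multline*}
The right side has norm at most $\varepsilon$. The projection $\Pi$ removes $P(n)-\tilde P(n)$, which proves Eq.~\eqref{stabQ}. The triangle inequality then gives Eq.~\eqref{stabP}.

It remains to bound $\varepsilon$ for equal $\kappa_i$ and $A_i$. Put $f=n-\tilde n$, and let $\phi[f]$ and $S_i[f]$ be the fields generated by $f$. Since $T$ is bounded, it suffices to estimate the following four terms in $L^{6/5}$. H\"older's inequality and (iv) give
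\begin{align*}
\|f\bF_0\|_{6/5}&\le C\|(1+r)^3f\|\,\|(1+r)^{-2}\|_3,\\
\|f\nabla\phi\|_{6/5}&\le\|f\|\,\|\nabla\phi\|_3,\\
\|\tilde n\nabla\phi[f]\|_{6/5}&\le C\|\tilde n\|_{3/2}\,\|f\|,\\
\|\tilde nS_i[f]\|_{6/5}&\le\|(1+|x_i|)\tilde n\|_3\,\Bigl\|\frac{S_i[f]}{1+|x_i|}\Bigr\| .
\end{align*}
The Cauchy--Schwarz inequality along each line bounds the last factor by $C\|(1+|x_i|)f\|$. This proves Result 4(c).

\subsection{Harmonic moments}\label{app:mom}

We test Eq.~\eqref{steady} with $H_\ell$ multiplied by a smooth cutoff at radius $b$. Because $\nabla^2H_\ell=0$, the pressure term comes only from the cutoff region and is $O(b^{-3})$. In the limit $b\to\infty$ we obtain $\int n\bF\cdot\nabla H_\ell=0$, which is Eq.~\eqref{moments}.

Now let $n$ be a decreasing function of $x^2+y^2+z^2/\eta^2$ with $\eta\neq1$. Axial symmetry gives $w_4=0$. We show that $w_2$ and $s_4$ are both nonzero.

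Using $n=-\nabla^2\phi$ and integrating by parts,
\[
w_2=2\int\bigl[(\partial_x\phi)^2-(\partial_z\phi)^2\bigr].
\]
The Fourier transform of $n$ depends only on $k_x^2+k_y^2+\eta^2k_z^2$. After integration over $|\mathbf k|$, $w_2$ is a positive multiple of
\[
\oint\frac{e_x^2-e_z^2}{(e_x^2+e_y^2+\eta^2e_z^2)^{1/2}}\,d^2e .
\]
Symmetrizing under $e_x\leftrightarrow e_z$ gives an integrand with the sign of $\eta-1$ almost everywhere. Hence $w_2\ne0$.

For $s_4$, we use cylindrical coordinates $(\rho,\theta,z)$, in which $H_4=\rho^4\cos4\theta$. We integrate by parts in $x$ and $y$. The axially symmetric term $2n^2$ drops out, and the two remaining terms are equal. This gives
\[
s_4=2\int\rho^4\cos4\theta\,\cos\theta\;|\partial_\rho n|\,S_1\,d^3r .
\]
At each $z$, the density is a superposition of uniform disks of radius $a$, with weight $|\partial_an(a,z)|\,da$. A disk with $a\ge\rho$ has $S_1=x$ and contributes nothing to the angular integral. A disk with $a<\rho$ has $S_1={\rm sgn}(x)\sqrt{(a^2-y^2)_+}$. With $\beta=a/\rho$ and $v=\sin\theta$, its angular integral is
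\begin{multline*}
2\rho\int_{-\beta}^\beta(1-8v^2+8v^4)\sqrt{\beta^2-v^2}\,dv\\
=\pi\rho\,\beta^2(1-\beta^2)^2 .
\end{multline*}
Therefore
\[
s_4=2\pi\!\int\! dz\!\iint_{a<\rho}\!a^2(\rho^2-a^2)^2\,|\partial_an|\,|\partial_\rho n|\,da\,d\rho>0 .
\]

The determinant equals $w_2s_4\ne0$. The norm $\sup(1+r)^8|n|$ controls $\sup|\nabla\phi|$, $\sup|\mathbf S|$ and $\int(1+r)^3|n|$. The moments $w_\ell$ and $s_\ell$ are therefore continuous in this norm, and the determinant remains nonzero in a neighbourhood of the spheroidal cloud. Wherever it is nonzero, Eq.~\eqref{moments} gives $Q_R$ and $A$, and Eq.~\eqref{split} then gives $P$. This proves Result 5.

\end{document}
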